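\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\renewcommand{\H}{\operatorname{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GR}{\operatorname{GR}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\dom}{\operatorname{dom}}
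\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf Circle actions and conditional oriented matroids}\\

{\small
\begin{quote}
\noindent{\em Abstract.}
Dorpalen-Barry, Proudfoot, and Wang identified the Rees algebra of the Gelfand--Rybnikov ring of a realizable conditional oriented matroid with the equivariant cohomology of a space with a circle action. We remove the realizability hypothesis. We attach an explicit compact space to every conditional oriented matroid, prove that it has the desired integral equivariant cohomology, and show that it is equivariantly homotopy equivalent to their space whenever a realization exists. A variant does the same for the big Varchenko--Gelfand ring. Both results follow from an equivariant stable splitting, valid for any representation built from summands of dimension at most two. We show that this bound on the dimension is sharp for our construction.
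\end{quote}}

\section{Introduction}
A conditional oriented matroid determines three rings: its Gelfand--Rybnikov ring, and the associated graded and Rees algebra of the Heaviside filtration. Suppose that it is realized by a hyperplane arrangement and a convex open set. Extending work of Moseley \cite{Mos}, Dorpalen-Barry, Proudfoot, and Wang \cite{DPW} interpreted the three rings in terms of a manifold with a circle action. The rings make sense without a realization, but the manifold does not. Our first goal is to supply the missing space.

Our second goal is to determine how far the construction goes. We replace the circle by other groups, topes by arbitrary covectors, and cohomology by equivariant stable homotopy type. We then exhibit an oriented matroid for which the next natural generalization fails.

\subsection{The circle}
Let $\cI$ be a finite set. A {\bf signed set} is a vector $X\in\{+,-,0\}^\cI$; we write $\underline X$ for its support and $\zeta(X)$ for its zero set. The composition $X\circ Y$ agrees with $X$ on $\underline X$ and with $Y$ elsewhere. We write $X\le Y$ if $X\circ Y=Y$, and we put $\Sep(X,Y):=\{i\mid X_i=-Y_i\ne0\}$. A {\bf conditional oriented matroid} \cite{BCK} is a set $\cL$ of signed sets, called {\bf covectors}, such that for all $X,Y\in\cL$:
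\begin{itemize}
\item $X\circ -Y\in\cL$;
\item for each $i\in\Sep(X,Y)$, some covector vanishes at $i$ and agrees with $X\circ Y$ outside of $\Sep(X,Y)$.
\end{itemize}
Such a set is closed under composition, and it is an oriented matroid exactly when it contains the zero vector. Let $\cT$ be the set of {\bf topes}, meaning covectors of full support. We assume throughout that $\cT\neq\emptyset$, so that every covector lies below a tope. (If $\cT=\emptyset$, all of the rings in Theorem \ref{main} are zero.) Following \cite{DPW}, a {\bf circuit} is a signed set $X$ that lies below no covector, while every signed set with support strictly contained in $\underline X$ lies below some covector. A circuit $X$ is {\bf symmetric} if $-X$ is also a circuit.

The {\bf Gelfand--Rybnikov ring} $\GR(\cL)$ consists of all functions $\cT\to\Z$. The {\bf Heaviside function} $h_i^s$ is the indicator function of the condition $X_i=s$, and $\Fil_k$ denotes the span of all products of at most $k$ Heaviside functions. We put
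$$\gr\GR(\cL):=\bigoplus_k\Fil_k/\Fil_{k-1}\qquad\text{and}\qquad\Rees\GR(\cL):=\bigoplus_k u^k\Fil_k,$$
with the $k^{\rm th}$ summands placed in degree $2k$.

Let $\bS^2\subset\R\times\C$ be the unit sphere. Define $M_3(\cL)$ to be the set of points $(x_i,z_i)_{i\in\cI}\in(\bS^2)^\cI$ that satisfy the following two conditions.
\begin{itemize}
\item[(a)] For every circuit $X$, there exists $i\in\underline X$ with $X_ix_i\le0$.
\item[(b)] For every symmetric circuit $X$, the convex hull of $\{X_iz_i\mid i\in\underline X\}$ contains the origin.
\end{itemize}
This is a compact semialgebraic set, on which $O(2)$ acts through its action on $\C$. Let $T:=U(1)\subset O(2)$.

\begin{theorem}\label{main}
For every conditional oriented matroid $\cL$, the fixed set $M_3(\cL)^T$ is equal to $\cT$, and there are canonical ring isomorphisms
\begin{align*}
\GR(\cL)&\cong\H^*(M_3(\cL)^T;\Z)\\
\gr\GR(\cL)&\cong\H^*(M_3(\cL);\Z)\\
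\Rees\GR(\cL)&\cong\H^*_T(M_3(\cL);\Z).
\end{align*}
The third is an isomorphism of graded $\Z[u]$-algebras, given by restriction to the fixed set.
\end{theorem}

To compare this with \cite{DPW}, let $\cA$ be an arrangement in a real vector space $V$, cut out by nonconstant affine functions $(f_i)_{i\in\cI}$ with linear parts $\bar f_i$. Let $\cK\subset V$ be nonempty, open, and convex. The sign vectors of the points of $\cK$ form a conditional oriented matroid $\cL(\cA,\cK)$, and the space studied in \cite{DPW} is
$$M_3(\cA,\cK):=\big\{(p,v)\in\cK\times(V\otimes\C)\;\big|\;(f_i(p),\bar f_i(v))\ne(0,0)\text{ for all }i\big\}.$$

\begin{theorem}\label{realizable}
Rescaling each vector $(f_i(p),\bar f_i(v))$ to have length one defines an $O(2)$-equivariant homotopy equivalence $M_3(\cA,\cK)\to M_3(\cL(\cA,\cK))$.
\end{theorem}

Thus \cite[Theorem 1.1]{DPW} is the realizable case of Theorem \ref{main}. We also see that the equivariant homotopy type of $M_3(\cA,\cK)$ depends only on $\cL(\cA,\cK)$.

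\begin{remark}
Nonequivariant models have a long history. Salvetti complexes of oriented matroids and their higher analogues appear in \cite{GR,BZ}, and Salvetti complexes of conditional oriented matroids appear in \cite{DDP}. The closest earlier work is that of Coron and Lyskov \cite{CL}. For oriented matroids, they compute the ordinary cohomology rings of the higher complements, split these spaces stably, and construct a circle action on the Deligne groupoid. Given Remark \ref{salvetti}, the second isomorphism of Theorem \ref{main} is due to them when $\cL$ is an oriented matroid. The new features here are the action on the space itself, the equivariant statements, and the passage to arbitrary conditional oriented matroids.
\end{remark}

\begin{example}
Let $\cL$ be the oriented matroid of the non-Pappus arrangement, which has nine pseudolines, eight triple points, and twelve double points. It has no realization. The space $M_3(\cL)\subset(\bS^2)^9$ has $58$ fixed points and Poincar\'e polynomial $1+9t^2+28t^4+20t^6$.
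\end{example}

\subsection{Other representations and other rings}
We will treat two cases at once:
$$(\Omega,\Lambda)=\big(\cT,\{+,-\}\big)\qquad\text{or}\qquad(\Omega,\Lambda)=\big(\cL,\{+,-,0\}\big).$$
Let $\Z^\Omega$ be the ring of functions on $\Omega$, filtered as above using the functions $h_i^s$ for $s\in\Lambda$. Then $\Z^\cT=\GR(\cL)$, while $\Z^\cL$ is the {\bf big Varchenko--Gelfand ring} studied by Rhoades \cite{Rho}. A {\bf labeling} is a function $\mu$ from a subset $\dom\mu\subset\cI$ to $\Lambda$, and it is {\bf feasible} if it extends to an element of $\Omega$. We put $|\mu|:=|\dom\mu|$ and $h_\mu:=\prod_{i\in\dom\mu}h_i^{\mu_i}$. In Section \ref{sec:bases}, we recall an explicit set $\cB$ of labelings for which the functions $h_\mu$ form a basis of $\Z^\Omega$. When $\Omega=\cT$, it is indexed by the NBC sets.

Let $C\Lambda\subset\R^\Lambda$ be the union of the nonnegative coordinate half-axes. We denote its origin by $o$, to distinguish it from the label $0$, and we identify $C\{+,-\}$ with $\R$. A point $y\in(C\Lambda)^\cI$ determines a labeling of $\{i\mid y_i\ne o\}$, and we let $C_\Omega$ be the set of points whose labeling is feasible.

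A {\bf split space} is a Euclidean space with an orthogonal decomposition $W=W_1\oplus\cdots\oplus W_m$ into summands of dimension $1$ or $2$; we allow $m=0$. Let $Z_{W_j}\subset W_j^\cI$ be the set of points satisfying (b), and let $Z_W:=\prod_jZ_{W_j}$. Writing $\bS_\Lambda(W)$ for the set of unit vectors in $C\Lambda\times W$, we define
$$M(\Omega,W):=(C_\Omega\times Z_W)\cap\bS_\Lambda(W)^\cI.$$
Any subgroup of $O(W)$ that permutes the summands acts on this space. Regarding $\C$ as a single summand, we have $M_3(\cL)=M(\cT,\C)$ by Lemma \ref{circuits}.

The space $\bS_\Lambda(W)$ is a union of hemispheres indexed by $\Lambda$, glued along their common boundary. The open hemisphere labeled $s$ is identified with $W$ by $(y,w)\mapsto w/|y|$. Collapsing its complement gives a map $c^s:\bS_\Lambda(W)\to\bS^W$ to the one-point compactification of $W$. Let $\epsilon^s$ be the pullback of the orientation class, and let $\epsilon_\mu$ be the product over $i\in\dom\mu$ of the pullbacks of $\epsilon^{\mu_i}$ along the $i^{\rm th}$ coordinate. This class has degree $|\mu|\dim W$ and is well defined up to sign.

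\begin{theorem}\label{splitting}
Let $W$ be a split space, and let $G\subset O(W)$ be a closed subgroup that permutes the summands.
\begin{enumerate}
\item The classes $\{\epsilon_\mu\mid\mu\in\cB\}$ form a basis of $\H^*(M(\Omega,W);\Z)$.
\item There is a $G$-equivariant homotopy equivalence
$$\Sigma^2\big(M(\Omega,W)_+\big)\;\simeq\;\bigvee_{\mu\in\cB}\Sigma^2\,\bS^{W^{\oplus|\mu|}}.$$
\end{enumerate}
\end{theorem}

For example, $G$ may be the normalizer of a maximal torus of $O(W)$. Taking $G$ to be a torus, we obtain the following generalization of Theorem \ref{main}.

\begin{corollary}\label{general}
All three isomorphisms of Theorem \ref{main} hold with $\Z^\Omega$ in place of $\GR(\cL)$ and $M(\Omega,\C)$ in place of $M_3(\cL)$. More generally, let $G$ be a torus and $W$ a direct sum of nontrivial complex characters. If $E_G$ is either integral Borel cohomology or equivariant complex K-theory, then there is an isomorphism of $E_G(\mathrm{pt})$-algebras
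$$E_G(M(\Omega,W))\;\cong\;\Rees\Z^\Omega\otimes_{\Z[u]}E_G(\mathrm{pt}),$$
where $u$ maps to the Euler class of $W$.
\end{corollary}

\begin{remark}
Rhoades \cite[Section 5]{Rho} raises the question of a topological interpretation of $\gr\Z^\cL$ for the braid arrangement. The space $M(\cL,\C)$ provides one for every conditional oriented matroid.
\end{remark}

Condition (b) makes sense in a vector space of any dimension. One might therefore hope to treat all of $W$ as a single summand, and so obtain an action of $O(W)$. This fails in the first new case.

\begin{theorem}\label{sharp}
There is an oriented matroid with at most $12$ elements for which Theorem \ref{splitting}(1) is false when $\Omega=\cT$ and $W=\R^3$ is treated as a single summand.
\end{theorem}

Theorem \ref{sharp} concerns our construction only. We do not know whether, for $\dim W\ge3$, some other model always carries a compatible action of $O(W)$.

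\section{Background on conditional oriented matroids}
This section collects the combinatorial input, most of which comes from \cite{BCK,DPW,Rho}. Its main result is Proposition \ref{adapted}.

\subsection{Flats and circuits}
A {\bf flat} is the zero set of a covector, and a subset of $\cI$ is {\bf central} if it is contained in a flat. For $S\subset\cI$, let $\cL|_S$ be the set of restrictions of covectors to $S$. For a flat $F$, let $\cL/F$ be the set of restrictions to $\cI\setminus F$ of the covectors that vanish on $F$. Both are conditional oriented matroids \cite[Lemma 1]{BCK}, and $\cL|_S$ is an oriented matroid if and only if $S$ is central. Since $\zeta(X\circ Y)=\zeta(X)\cap\zeta(Y)$, the flats of $\cL|_F$ are the flats of $\cL$ contained in $F$.

We write $|\Pi|$ for the order complex of a finite poset $\Pi$. For a function $b:S\to\{+,-,0\}$, let $\cL_b:=\{X\in\cL\mid X|_S=b\}$.

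\begin{lemma}\label{contractible}
If $\cL_b$ is nonempty, then $|\cL_b|$ is contractible.
\end{lemma}

\begin{proof}
Both axioms preserve the coordinates on which $X$ and $Y$ agree, so $\cL_b$ is a conditional oriented matroid. The order complex of any nonempty conditional oriented matroid is contractible \cite[Proposition 15]{BCK}.
\end{proof}

Call $S\subset\cI$ {\bf independent} if it contains the support of no circuit. Fix a linear order on $\cI$. An {\bf NBC set} is an independent set that contains $\underline X\setminus\{\min\underline X\}$ for no symmetric circuit $X$. We use the following results of \cite{DPW}.
\begin{itemize}
\item[(C1)] The circuits of $\cL|_S$ are the circuits of $\cL$ supported in $S$ (Lemma 4.8).
\item[(C2)] The support of a symmetric circuit is central (Lemma 4.10). The circuits of an oriented matroid are the usual ones, so they are all symmetric (Lemma 4.5).
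\item[(C3)] If $S$ is independent, then $\cL|_S=\{+,-,0\}^S$ (Lemma 4.13).
\item[(C4)] The ring $\GR(\cL)$ is the quotient of the ring of functions on $\{+,-\}^\cI$ by the indicator functions of the sets $\{U\mid U\ge X\}$, for $X$ a circuit. The monomials $\prod_{i\in N}h_i^+$, for $N$ an NBC set, form a $\Z$-basis (Theorem 1.6 and its proof).
\end{itemize}

\begin{lemma}\label{circuits}
A point $x\in\R^\cI$ satisfies {\rm(a)} if and only if $x\in C_\cT$. We have $C_\cT\subset Z_\R$, with equality if $\cL$ is an oriented matroid. A point $w\in W_j^\cI$ lies in $Z_{W_j}$ if and only if $(\ell(w_i))_{i\in\cI}\in Z_\R$ for every linear functional $\ell$ on $W_j$.
\end{lemma}

\begin{proof}
By (C4), an element of $\{+,-\}^\cI$ is a tope if and only if it lies above no circuit. Applying this to the restriction of $\cL$ to the support of $x$ and using (C1) gives the first statement. The set $Z_\R$ consists of the points whose sign vector lies above no symmetric circuit, so the second statement follows from (C2). The third holds because a polytope misses the origin if and only if some linear functional is positive on it.
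\end{proof}

\subsection{Monomial bases}\label{sec:bases}
Call a set $\cB$ of labelings {\bf adapted} to $\Omega$ if each $\mu\in\cB$ has independent domain and, whenever $E$ is a flat or $E=\cI$, the functions $h_\mu$ with $\mu\in\cB$ and $\dom\mu\subset E$ form a basis of the group of functions $\Omega|_E\to\Z$. In this case, for any flat $E$, the labelings in $\cB$ with domain in $E$ form a set adapted to $\Omega|_E$.

If $\Omega=\cT$, let $\cB$ consist of the labelings that are constantly $+$ on an NBC set. If $\Omega=\cL$, we follow Rhoades \cite{Rho}. Choose a maximal independent subset $A_F$ of each flat $F$. For each flat $F$ and each NBC set $N$ of $\cL/F$, include in $\cB$ the labeling of $A_F\cup N$ that is $0$ on $A_F$ and $+$ on $N$.

\begin{proposition}\label{adapted}
In both cases, $\cB$ is adapted to $\Omega$.
\end{proposition}

\begin{proof}
Let $\Omega=\cT$. By (C4), it suffices to show that the NBC sets of $\cL|_E$ are the NBC sets of $\cL$ contained in $E$, for each flat $E=\zeta(Y)$. By (C1), this will follow if no symmetric circuit $X$ has exactly one element $m$ of its support outside of $E$. Suppose that one does. Replacing $X$ by $-X$ if necessary, we may assume that $X_m=Y_m$. By minimality, some covector $Y'$ agrees with $X$ on $\underline X\setminus\{m\}$. Then $X\le Y\circ Y'$, a contradiction.

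Now let $\Omega=\cL$, and let $\mu$ be the labeling attached to $(F,N)$. Every element of $\{+,-\}^{A_F\cup N}$ is the restriction of some $X\circ Y$, where $X$ vanishes on $F$ and has the required signs on $N$, and $Y$ has the required signs on $A_F$. Hence $\dom\mu$ is independent. Since $A_F$ is a basis of the oriented matroid $\cL|_F$, a covector that vanishes on $A_F$ vanishes on $F$. Thus $h_\mu$ is supported on the covectors with $\zeta(X)\supset F$. The covectors with $\zeta(X)=F$ are the topes of $\cL/F$, and on these $h_\mu$ is the NBC monomial of $N$. The matrix $(h_\mu(X))$ is therefore block triangular, and its diagonal blocks are invertible over $\Z$ by (C4). This settles the case $E=\cI$.

If $E$ is a flat, then $\dom\mu\subset E$ if and only if $F\subset E$ and $N\subset E\setminus F$. As $E\setminus F$ is a flat of $\cL/F$, the first paragraph shows that these sets $N$ are the NBC sets of $(\cL|_E)/F$. So the preceding argument applies to $\cL|_E$.
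\end{proof}

\section{Marked spaces}
The main result of this section is Corollary \ref{reduction}, which allows us to forget the splitting of $W$. The essential step is Proposition \ref{plane}, the only place where we use the bound on the dimensions of the summands.

We use two standard tools. The first is {\bf Quillen's lemma} \cite[Proposition 1.6]{Qui}: a map of posets is a homotopy equivalence if the preimage of every principal upper set is contractible. The second is {\bf McCord's theorem} \cite[Theorem 6]{McC}: given an open cover of the target in which the intersection of any two members is a union of members, a map is a weak equivalence provided that it is one over each member.

\subsection{Definitions}
A {\bf marked space} is a space $Z$ with an open subset $Z[i]$ for each $i\in\cI$. Put $Z[S]:=\bigcap_{i\in S}Z[i]$. A space with coordinates indexed by $\cI$ is marked by the loci where the coordinates are not the origin. Products are marked by
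$$(Z\times Q)[i]:=(Z[i]\times Q)\cup(Z\times Q[i]).$$
A map $f:Z\to Z'$ of marked spaces is required to satisfy $f^{-1}(Z'[i])=Z[i]$. We call $f$ a {\bf full equivalence} if $Z[S]\to Z'[S]$ is a weak equivalence for all $S$, and a {\bf central equivalence} if this holds for all central $S$.

\begin{lemma}\label{product}
If $f:Z\to Z'$ is a full (respectively central) equivalence, then so is $f\times\mathrm{id}_Q$ for any marked space $Q$.
\end{lemma}

\begin{proof}
The sets $Z'[S_1]\times Q[S_2]$ with $S_1\cup S_2=S$ cover $(Z'\times Q)[S]$ and are closed under intersection. Now apply McCord's theorem, noting that subsets of central sets are central.
\end{proof}

Call a closed semialgebraic subset $Z$ of $W^\cI$ or $(C\Lambda\times W)^\cI$ {\bf solid} if it is preserved by multiplying any one coordinate by a nonnegative scalar. The sets $C_\Omega$ and $Z_W$ are solid, as are their products. If $Z$ is solid, then rescaling the coordinates gives a deformation retraction of $Z[S]$ onto the compact set
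$$Z\la S\ra:=\big\{z\in Z\;\big|\;|z_i|=1\text{ for }i\in S,\text{ and }|z_i|=0\text{ for }i\notin S\big\}.$$
In particular, $M(\Omega,W)=(C_\Omega\times Z_W)\la\cI\ra$. The sets $C_\Omega\la S\ra$ and $Z_W\la S\ra$ are unchanged when $\cL$ is replaced by $\cL|_S$. For $Z_W$, this follows from (C1), since (b) is automatic for a circuit that is not supported in $S$.

The space $C_\Omega[S]$ has one component for each feasible labeling of $S$, and each component is contractible. So a marked map to $C_\Omega$ is a full equivalence if the preimage of each such component is contractible.

\subsection{Reduction to central sets}
Let $\Pi$ be a finite poset with an order-reversing map $\zeta$ to the subsets of $\cI$. We mark $|\Pi|$ by letting $|\Pi|[i]$ be the union of the open stars of the vertices $p$ with $i\notin\zeta(p)$. For a nonempty chain $\sigma$, let $\st(\sigma)$ be its open star, and put $F_\sigma:=\zeta(\min\sigma)$. For any marked space $Z$, we have
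\begin{equation}\label{cover}
(|\Pi|\times Z)[\cI]=\bigcup_\sigma\;\st(\sigma)\times Z[F_\sigma].
\end{equation}
Indeed, the right side is contained in the left. A point $(t,z)$ on the left lies in the member indexed by the largest vertex of the open simplex containing $t$. The intersection of the members indexed by $\sigma$ and $\sigma'$ is either empty or the member indexed by $\sigma\cup\sigma'$.

\begin{proposition}\label{central}
A central equivalence $Z\to Z'$ induces a weak equivalence $(C_\Omega\times Z)[\cI]\to(C_\Omega\times Z')[\cI]$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the set of pairs $(X,a)$, where $X\in\cL$ and $a$ is a feasible labeling that extends $X|_{\underline X}$. Put $(X,a)\le(X',a')$ if $X\le X'$ and $a'$ extends $a$. Let $\zeta(X,a):=\cI\setminus\dom a$, which is contained in $\zeta(X)$ and is therefore central. By \eqref{cover} and McCord's theorem, the proposition holds with $|\Pi|$ in place of $C_\Omega$. By Lemma \ref{product}, it remains to find a full equivalence $|\Pi|\to C_\Omega$.

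Send the vertex $(X,a)$ to the point of $C_\Omega\la\dom a\ra$ with labeling $a$, and extend linearly over simplices. Let $b$ be a feasible labeling of $S$. The preimage of the corresponding component of $C_\Omega[S]$ is the union of the open stars of the vertices in
$$\Pi_b:=\{(X,a)\in\Pi\mid a\text{ extends }b\},$$
so it deformation retracts onto $|\Pi_b|$. Restricting $a$ to $S\cup\underline X$ is an order-preserving, decreasing retraction of $\Pi_b$. Its image is isomorphic, via $(X,a)\mapsto X$, to
$$D_b:=\{X\in\cL\mid X\le Y\text{ for some }Y\in\cL_b\}.$$
For $X\in D_b$, the set $\{Y\in\cL_b\mid Y\ge X\}$ is nonempty and has the form $\cL_{b'}$, so it is contractible by Lemma \ref{contractible}. Quillen's lemma now gives $|\Pi_b|\simeq|D_b|\simeq|\cL_b|$, which is contractible.
\end{proof}

\subsection{A compact model}
Sending each covector to its vector of signs embeds $|\cL|$ in $[-1,1]^\cI$ as a subcomplex of the barycentric subdivision. A point $x$ in the open simplex $\sigma$ has sign vector $\max\sigma$, and $|x_i|<1$ if and only if $i\in F_\sigma$. The inclusion
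\begin{equation}\label{full}
|\cL|\longrightarrow C_\cT
\end{equation}
is a full equivalence, because the preimage of the component of $C_\cT[S]$ indexed by $b$ deformation retracts onto $|\cL_b|$.

For a solid set $Z$, define the compact semialgebraic set
$$B(Z):=\big\{(x,z)\in|\cL|\times Z\;\big|\;|x_i|+|z_i|=1\text{ for all }i\big\},$$
and let $\pi:B(Z)\to|\cL|$ be the projection. Normalizing the nonzero coordinates of $z$ identifies the preimage of the open simplex $\sigma$ with $\sigma\times Z\la F_\sigma\ra$.

\begin{lemma}\label{compact}
The inclusion $B(Z)\to(C_\cT\times Z)[\cI]$ is a weak equivalence.
\end{lemma}

\begin{proof}
By \eqref{full} and Lemma \ref{product}, we may replace $C_\cT$ by $|\cL|$. Consider the cover \eqref{cover} with $\Pi=\cL$. Its member indexed by $\sigma$ meets $B(Z)$ in $\pi^{-1}(\st(\sigma))$. Move $x\in\st(\sigma)$ linearly to the barycenter of $\sigma$ in time $t\in[0,1]$, rescaling $z$ so as to remain in $B(Z)$. This rescaling is continuous: if $i\in F_\sigma$, then $z_i$ stays nonzero, and otherwise $z_i$ is multiplied by $1-t$. We obtain a deformation retraction of $\pi^{-1}(\st(\sigma))$ onto the fiber over the barycenter. This fiber is a copy of $Z\la F_\sigma\ra$, and its inclusion into $\st(\sigma)\times Z[F_\sigma]$ is a homotopy equivalence. The lemma follows from McCord's theorem.
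\end{proof}

\subsection{Planes}
The next proposition is the source of the circle action. The use of pairs of topes in its proof is closely related to the model of Delucchi and Falk \cite{DF}, which carries an action of $\Z/4$. The idea that rank two configurations can stand in for complex points of an oriented matroid goes back to Gelfand and MacPherson \cite{GM} and Babson \cite{Bab}.

\begin{proposition}\label{plane}
Taking real and imaginary parts defines a central equivalence $Z_\C\to Z_\R\times Z_\R$.
\end{proposition}

\begin{proof}
Replacing $\cL$ by its restriction to a central set $S$, we may assume that $\cL$ is an oriented matroid and $S=\cI$. Then $Z_\R=C_\cT$ and $-\cL=\cL$. The space $Z_\C[\cI]$ deformation retracts onto
$$P:=\big\{(x,y)\in Z_\C\;\big|\;|x_i|+|y_i|=1\text{ for all }i\big\}.$$
Since $C_\cT$ is closed and stable under negation, Lemma \ref{circuits} shows that a point with $|x_i|+|y_i|=1$ for all $i$ lies in $P$ if and only if $\sgn(x+sy)$ is a tope for all but finitely many $s\in\R$. Let $B:=B(C_\cT)$. By Lemma \ref{compact}, it suffices to show that $B\subset P$ and that this inclusion is a homotopy equivalence.

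Let $(x,y)\in B$, let $s$ be generic, and put $c:=|s|/(1+|s|)$. The sign of $x_i+sy_i$ is that of $x_i$ if $|x_i|>c$, and that of $sy_i$ otherwise. Keeping only those signs of $x$ for which $|x_i|>c$ yields a vertex $X$ of the simplex containing $x$. Hence $\sgn(x+sy)=X\circ U$, where $U$ is any tope above $\sgn(sy)$. This is a tope, so $B\subset P$.

Give the circle $|x|+|y|=1$ the cell structure with vertices $(\pm1,0)$ and two edges, and give the torus containing $P$ the product structure. The open cell containing $(x,y)$ is determined by the pair $q=(U,U')$, where $U$ and $U'$ are the values of $\sgn(x+sy)$ for $s\ll0$ and $s\gg0$. If the cell meets $P$, then $U$ and $U'$ are topes. Fix a pair $q$ of topes, and let $P_q$ and $B_q$ be the intersections of $P$ and $B$ with the closure of its cell. We claim that both are contractible.

Put $D:=\Sep(U,U')$. The closed cell is parameterized by $v\in[-1,1]^D$, where
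$$(x_i,y_i)=U'_i\cdot(v_i,1-|v_i|)\ \text{ for }i\in D\qquad\text{and}\qquad(x_i,y_i)=(U_i,0)\ \text{ for }i\notin D.$$
For $i\in D$, the sign of $x_i+sy_i$ is $U'_i$ if and only if $v_i>-s/(1+|s|)$. Thus $v\in P_q$ if and only if, for generic $c\in(-1,1)$, reversing the signs of $U$ on $\{i\in D\mid v_i>c\}$ yields a tope. Replacing every $v_i$ by $\min(v_i,t)$ either preserves this set or makes it empty. As $t$ decreases from $1$ to $-1$, we therefore obtain a contraction of $P_q$.

On the closed cell, $y$ is determined by $x$ and satisfies $\sgn(y)\le U'$, so $y\in C_\cT$. Hence $B_q$ is homeomorphic to the set of $x\in|\cL|$ with $x_i=U_i$ for all $i\notin D$. This set is $|\cL_b|$ for $b=U|_{\cI\setminus D}$, and it is contractible by Lemma \ref{contractible}. The claim is proved.

Finally, order the pairs of topes by inclusion of closed cells. For an order ideal $J$, let $P_J$ and $B_J$ be the intersections of $P$ and $B$ with the union of the open cells in $J$. These are compact semialgebraic sets, so they can be triangulated simultaneously. We show by induction on $|J|$ that $B_J\to P_J$ is a homotopy equivalence. If $J$ is principal, this is the claim. Any other nonempty $J$ is a union of two smaller ideals $J_1$ and $J_2$, with $P_{J_1}\cap P_{J_2}=P_{J_1\cap J_2}$ and likewise for $B$. The gluing lemma for homotopy equivalences completes the induction.
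\end{proof}

\begin{corollary}\label{reduction}
Let $W$ be a split space of dimension $d$, and choose an orthonormal basis of each summand. Then the inclusions
$$M(\Omega,W)\longrightarrow(C_\Omega\times Z_\R^d)[\cI]\longleftarrow(C_\Omega\times C_\cT^d)[\cI]$$
are weak equivalences.
\end{corollary}

\begin{proof}
By Lemma \ref{circuits}, we have $C_\cT\la S\ra=Z_\R\la S\ra$ for every central $S$, so $C_\cT\to Z_\R$ is a central equivalence. By Lemma \ref{product} and Proposition \ref{plane}, both $Z_W\to Z_\R^d$ and $C_\cT^d\to Z_\R^d$ are central equivalences. Now apply Proposition \ref{central}.
\end{proof}

\begin{remark}\label{salvetti}
Combining Corollary \ref{reduction} with \eqref{full} and Lemma \ref{product}, we see that $M(\cT,W)$ is homotopy equivalent to $(|\cL|^{d+1})[\cI]$. If $\cL$ is an oriented matroid, then $|\cL|$ is a ball containing a pseudohyperplane arrangement, and this space is a model for the higher complement studied in \cite{BZ,CL}.
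\end{remark}

\section{Proof of Theorem \ref{splitting}}
We prove the first part by adding one dimension to $W$ at a time, and we deduce the second part by passing to fixed sets. Cohomology has integer coefficients, and $\H_c^*$ denotes cohomology with compact supports. For $S\subset\cI$, let
$$O_S:=\big\{x\in|\cL|\;\big|\;|x_i|<1\text{ for all }i\in S\big\}.$$
This open set is the union of the open simplices $\sigma$ with $S\subset F_\sigma$.

\begin{lemma}\label{cube}
If $S$ is independent, then the proper projection $O_S\to(-1,1)^S$ induces an isomorphism on $\H_c^*$.
\end{lemma}

\begin{proof}
The complement of $O_S$ is the order complex of $\{X\in\cL\mid X|_S\ne0\}$. The projection $|\cL|\to[-1,1]^S$ is the realization of the restriction map $\cL\to\{+,-,0\}^S$. By (C3) and Lemma \ref{contractible}, the preimage of every principal upper set is contractible. By Quillen's lemma, both $|\cL|\to[-1,1]^S$ and $|\cL|\setminus O_S\to\partial[-1,1]^S$ are homotopy equivalences.
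\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}(1)]
By radial projection, $\epsilon_\mu$ is defined wherever the coordinates in $\dom\mu$ are nonzero, compatibly with the inclusions in Corollary \ref{reduction}. It therefore suffices to prove the following statement by induction on $d$: for every $\cL$ and every adapted set $\cB$, the classes $\epsilon_\mu$ form a basis of $\H^*\big((C_\Omega\times C_\cT^d)[\cI]\big)$. When $d=0$, the space is homotopy equivalent to the discrete set $\Omega$ and $\epsilon_\mu=h_\mu$, so the statement is part of the definition of an adapted set.

Let $d>0$ and $Z:=C_\Omega\times C_\cT^{d-1}$, and write $\epsilon'_\mu$ for the classes in dimension $d-1$. The inductive hypothesis for $\cL|_F$ says that, for each flat $F$, the classes $\epsilon'_\mu$ with $\dom\mu\subset F$ form a basis of $\H^*(Z\la F\ra)$. By Lemma \ref{compact}, we need to compute the cohomology of $B(Z)$.

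Write $O_\mu:=O_{\dom\mu}$. The class $\epsilon'_\mu$ is defined on $\pi^{-1}(O_\mu)$. If $\Delta$ is a subcomplex or an open simplex of $|\cL|$, define
$$\Theta_\Delta:\bigoplus_{\mu\in\cB}\H_c^*(\Delta\cap O_\mu)\longrightarrow\H_c^*(\pi^{-1}(\Delta))$$
by sending a class $\xi$ in the summand indexed by $\mu$ to the extension by zero of $\pi^*\xi\cup\epsilon'_\mu$. If $\Delta=\sigma$ is an open simplex, then $\pi^{-1}(\sigma)\cong\sigma\times Z\la F_\sigma\ra$. Moreover, $\sigma\cap O_\mu$ equals $\sigma$ when $\dom\mu\subset F_\sigma$, and it is empty otherwise. So $\Theta_\sigma$ is an isomorphism by the K\"unneth theorem. The maps $\Theta$ commute with the long exact sequences obtained by removing a maximal open simplex from a subcomplex. By the five lemma and induction on the number of simplices, $\Theta_{|\cL|}$ is an isomorphism.

Let $\theta$ generate $\H^1_c((-1,1))$. By Lemma \ref{cube}, $\H_c^*(O_\mu)$ is freely generated by the product of the pullbacks of $\theta$ along the coordinates in $\dom\mu$. The image of this generator is, up to sign, the product over $i\in\dom\mu$ of the pullbacks along the $i^{\rm th}$ coordinate of the classes
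$$\theta\times(\epsilon')^{\mu_i}\in\H_c^d\big((-1,1)\times\bS_\Lambda(\R^{d-1})\big),$$
extended by zero to the unreduced suspension $\bS_\Lambda(\R^d)$. The product of $(-1,1)$ with the open hemisphere labeled $s$ is the open hemisphere labeled $s$ in the suspension. Hence $\theta\times(\epsilon')^s$ extends to $\pm\epsilon^s$, and our generator maps to $\pm\epsilon_\mu$.
\end{proof}

\begin{lemma}\label{fixed}
For any subgroup $\Gamma\subset G$, the fixed subspace $W^\Gamma$ is naturally a split space, and $M(\Omega,W)^\Gamma=M(\Omega,W^\Gamma)$.
\end{lemma}

\begin{proof}
For each orbit $J$ of $\Gamma$ on the summands, let $W_J:=\big(\bigoplus_{j\in J}W_j\big)^\Gamma$. The projection from $W_J$ to $W_j$ is injective for every $j\in J$, so the nonzero spaces $W_J$ form a splitting of $W^\Gamma$. An injective linear map preserves and reflects condition (b). Thus a point of $W_J^\cI$ satisfies (b) if and only if each of its projections does.
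\end{proof}

We will use the equivariant Whitehead theorem: a map of $G$-CW complexes that is a weak equivalence on the fixed set of every closed subgroup is an equivariant homotopy equivalence. It applies to compact semialgebraic invariant subsets of orthogonal representations \cite{PS} and to smooth $G$-manifolds \cite{Ill}, since both admit $G$-CW structures.

\begin{proof}[Proof of Theorem \ref{splitting}(2)]
The smash product of the maps $c^{\mu_i}$, applied to the coordinates $i\in\dom\mu$, is a based equivariant map $c_\mu:M(\Omega,W)_+\to\bS^{W^{\oplus|\mu|}}$. It pulls the orientation class back to $\pm\epsilon_\mu$. Suspending twice and pinching one suspension coordinate, we combine these into a single map
$$c:\Sigma^2\big(M(\Omega,W)_+\big)\longrightarrow\bigvee_{\mu\in\cB}\Sigma^2\,\bS^{W^{\oplus|\mu|}}.$$
By part (1), $c$ is a cohomology isomorphism between simply connected finite complexes, hence a homotopy equivalence. By Lemma \ref{fixed}, its restriction to the fixed sets of a closed subgroup $\Gamma$ is the corresponding map for $W^\Gamma$, which is also a homotopy equivalence. The equivariant Whitehead theorem completes the proof.
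\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{realizable}}
We obtain Theorem \ref{main} as the case $\Omega=\cT$ of Corollary \ref{general}. Theorem \ref{realizable} needs only the homotopy theory of marked spaces.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{general}]
Let $M:=M(\Omega,W)$. Since $W^G=0$, we have $M^G=M(\Omega,0)=\Omega$, which gives the first isomorphism. The Euler class $e$ of $W$ is a nonzero element of the integral domain $E_G(\mathrm{pt})$. Let $e_i^s\in E_G(M)$ be the pullback of the equivariant Thom class of $W$ along the composition of the $i^{\rm th}$ coordinate with $c^s$. The Thom class restricts to $e$ at the origin and to zero at infinity, so $e_i^s$ restricts to $e\,h_i^s$ on $\Omega$.

By Theorem \ref{splitting}(2) and the Thom isomorphism, the products $e_\mu:=\prod_{i\in\dom\mu}e_i^{\mu_i}$ for $\mu\in\cB$ form a basis of $E_G(M)$ over $E_G(\mathrm{pt})$. Their restrictions $e^{|\mu|}h_\mu$ are linearly independent. Hence the restriction map
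$$E_G(M)\longrightarrow\Z^\Omega\otimes E_G(\mathrm{pt})$$
is injective, and these restrictions form a basis of its image.

First take $G=T$, $W=\C$, and Borel cohomology, so that $e=u$. The image is a $\Z[u]$-subalgebra that contains every $uh_i^s$ and is spanned by products of these elements. It is therefore equal to $\Rees\Z^\Omega$. This gives the third isomorphism, and it shows that $\{u^{|\mu|}h_\mu\mid\mu\in\cB\}$ is a $\Z[u]$-basis of the Rees algebra. The forgetful map to $\H^*(M;\Z)$ takes $u$ to zero and the basis $e_\mu$ to the basis $\pm\epsilon_\mu$, so
$$\H^*(M;\Z)\cong\H^*_T(M;\Z)/\la u\ra\cong\Rees\Z^\Omega/\la u\ra\cong\gr\Z^\Omega.$$

In general, setting $u=e$ defines an algebra homomorphism from $\Rees\Z^\Omega\otimes_{\Z[u]}E_G(\mathrm{pt})$ to $\Z^\Omega\otimes E_G(\mathrm{pt})$. It takes the basis $u^{|\mu|}h_\mu$ to the elements $e^{|\mu|}h_\mu$, so it is an isomorphism onto the image of $E_G(M)$.
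\end{proof}

\begin{proof}[Proof of Theorem \ref{realizable}]
Let $\cL=\cL(\cA,\cK)$. Mark $\cK$ using the functions $f_i$, and mark $V\otimes W$ using the functions $\bar f_i$. We will show, for every split space $W$, that these functions induce a weak equivalence
\begin{equation}\label{compare}
\big(\cK\times(V\otimes W)\big)[\cI]\longrightarrow(C_\cT\times Z_W)[\cI]\simeq M(\cT,W).
\end{equation}
When $W=\C$, this is the map in the theorem. Its restriction to the fixed sets of a closed subgroup $\Gamma\subset O(2)$ is the map \eqref{compare} for $\C^\Gamma$. So the theorem will follow from the equivariant Whitehead theorem.

The map $\cK\to C_\cT$ is a full equivalence, because the preimage of each component of $C_\cT[S]$ is nonempty and convex. If $S$ is central, then the hyperplanes indexed by $S$ have a common point in $\cK$, so $\cL|_S$ is the oriented matroid of the linear forms $(\bar f_i)_{i\in S}$. By (C2) and Lemma \ref{circuits}, these forms map $V$ into $Z_\R$, and hence map $V\otimes W$ into $Z_W$. For central $S$, both $V[S]$ and $Z_\R[S]$ have contractible components indexed by $\cT|_S$, so $V\to Z_\R$ is a central equivalence.

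By Lemma \ref{product}, the composition $V\otimes\C\to Z_\C\to Z_\R\times Z_\R$ is a central equivalence. Proposition \ref{plane} then shows that $V\otimes\C\to Z_\C$ is one. Taking products, $V\otimes W\to Z_W$ is a central equivalence. Finally, \eqref{compare} factors through $\big(C_\cT\times(V\otimes W)\big)[\cI]$, and the two factors are weak equivalences by Lemma \ref{product} and Proposition \ref{central}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}
In this section, $\cL$ is an oriented matroid and $Z_{\R^3}$ is defined by imposing (b) in $\R^3$. The last statement of Lemma \ref{circuits} still applies to it. We compare the two compact subsets
$$P(\cL):=Z_{\R^3}\la\cI\ra\quad\subset\quad P'(\cL):=(Z_\R^3)\la\cI\ra$$
of $(\bS^2)^\cI$. For $w\in(\bS^2)^\cI$, let $\cT(w)$ be the set of sign vectors $(\sgn\ell(w_i))_{i\in\cI}$ of generic linear functionals $\ell$. Then $w\in P(\cL)$ if and only if $\cT(w)\subset\cT$.

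Our input is a theorem of Ljubi\'c, Roudneff, and Sturmfels \cite{LRS}: there is a simple arrangement of $12$ straight lines in $\R P^2$ in which no two triangular regions share a vertex. By Levi's theorem \cite[Section 6.5]{BLSWZ}, it has at least $12$ triangular regions.

\begin{proposition}\label{fails}
For some oriented matroid on $12$ elements, the inclusion $P\subset P'$ does not induce an isomorphism on cohomology.
\end{proposition}

\begin{proof}
Let $\cL$ be the oriented matroid of the arrangement above. Index its triangles by a set $D$, and let $\pm U_j$ be the topes corresponding to $j\in D$. The closed triangles are pairwise disjoint. For any $J\subset D$, we may therefore shrink each triangle in $J$ to a triple point, obtaining a pseudoline arrangement. By the topological representation theorem \cite[Theorem 5.2.1]{BLSWZ}, there is an oriented matroid $\cL^J$ with tope set $\cT^J:=\cT\setminus\{\pm U_j\mid j\in J\}$. We abbreviate $\cL^{\{j\}}$ to $\cL^j$.

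If a signed set lies below two or more topes of $\cL$, then it lies below two adjacent ones, and these cannot both be triangles. Thus a point $x\in C_\cT$ fails to lie in $C_{\cT^J}$ exactly when $\sgn(x)$ lies below a unique tope, and that tope is $\pm U_j$ for some $j\in J$. It follows that, for nonempty $J$,
$$P(\cL^J)=\bigcap_{j\in J}P(\cL^j)\qquad\text{and}\qquad P'(\cL^J)=\bigcap_{j\in J}P'(\cL^j).$$
It also follows that a point of $P'(\cL)$, being a triple of points of $C_\cT$, lies outside of at most three of the sets $P'(\cL^j)$. Since $|D|>3$, these sets cover $P'(\cL)$.

Suppose that $P(\cL^J)\subset P'(\cL^J)$ is a cohomology isomorphism for every $J\subset D$. By Mayer--Vietoris, so is the inclusion of $\bigcup_jP(\cL^j)$ into $\bigcup_jP'(\cL^j)=P'(\cL)$. Hence so is its inclusion into $P(\cL)$. This means that $\H_c^*(R)=0$, where
$$R:=P(\cL)\setminus\bigcup_jP(\cL^j)=\big\{w\;\big|\;\cT(w)\subset\cT\text{ and }U_j\in\cT(w)\text{ for all }j\in D\big\}.$$

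The set $R$ is nonempty, as it contains the unit normals of the given arrangement. We claim that it is open in $(\bS^2)^\cI$. Let $w\in R$, and suppose that three of the vectors $w_i$ are linearly dependent. Then some pattern of signs on these three indices does not occur in $\cT(w)$. In the given arrangement, this pattern cuts out a spherical triangle. A great circle that cuts a triangle leaves a triangle on at least one side, so this triangle contains one of the regions $\pm U_j$. That contradicts $\pm U_j\in\cT(w)$. Thus any three of the vectors $w_i$ are independent, so $\cT(w)$ is constant near $w$, and the claim follows.

We conclude that $R$ is a nonempty oriented $24$-manifold. Therefore $\H_c^{24}(R)\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Among the oriented matroids for which $P\subset P'$ is not a cohomology isomorphism, choose $\cL$ with the smallest ground set. By Proposition \ref{fails}, $|\cI|\le12$. For each flat $F$, put $N_F:=P'(\cL|_F)\setminus P(\cL|_F)$. Then $\H_c^*(N_\cI)\ne0$, while $\H_c^*(N_F)=0$ for all $F\ne\cI$.

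Let $N:=B(Z_\R^3)\setminus B(Z_{\R^3})$. The part of $N$ over an open simplex $\sigma$ is $\sigma\times N_{F_\sigma}$. Removing one simplex at a time, we see that the part over $|\cL|\setminus O_\cI$ has vanishing $\H_c^*$. The part over $O_\cI$ is $O_\cI\times N_\cI$. Now $|\cL|$ is the cone on the sphere $|\cL\setminus\{0\}|$ \cite[Theorem 4.3.3]{BLSWZ}, and $O_\cI$ is the complement of that sphere, so it is an open ball. Therefore
$$\H_c^*(N)\cong\H_c^*(O_\cI\times N_\cI)\ne0.$$
By Lemma \ref{compact}, the inclusion $(C_\cT\times Z_{\R^3})[\cI]\subset(C_\cT\times Z_\R^3)[\cI]$ is not a cohomology isomorphism. The classes $\epsilon_\mu$ form a basis for the cohomology of the larger space by Theorem \ref{splitting}(1), so they cannot form a basis for the cohomology of the smaller one.
\end{proof}

\end{document}
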